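\documentclass[12pt,reqno]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm{d}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\title[A short proof of the sharp enstrophy bound]{A short proof of the sharp enstrophy bound for viscous scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp bound of Albritton and De Nitti on enstrophy growth in viscous scalar conservation laws. Integration by parts and the Cauchy--Schwarz inequality show that the enstrophy decreases whenever it exceeds an explicit level of order $1/\nu$. The resulting constant depends on neither the domain nor the dimension.
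\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $u$ solve the viscous Burgers equation on the circle $\T=\R/\Z$,
\begin{equation}\label{eq:burgers}
\begin{cases}
\p_t u+u\,\p_x u=\nu\,\p_x^2u, & t>0,\ x\in\T,\\
u(0,x)=u_0(x), & x\in\T,
\end{cases}
\end{equation}
with viscosity $\nu>0$ and a datum of mean zero. The question addressed here is how large the enstrophy $\E(t):=\|\p_xu(t,\cdot)\|_{L^2}^2$ can become when only its initial value $\E_0$ is known.

Lu and Doering~\cite{LD} determined the largest instantaneous growth rate of $\E$. For growth over finite times, the computations of Ayala and Protas~\cite{AP} indicated a maximum of order $\E_0^{3/2}$ at fixed viscosity, far below the bound of order $\E_0^3$ available then. Pelinovsky~\cite{P1,P2} used the Hopf--Cole transformation to find solutions that reach the order $\E_0^{3/2}$. Albritton and De Nitti~\cite{AD} proved the matching upper bound, as a special case of a theorem on scalar conservation laws in any dimension. See~\cite[Section~3.1]{Pr} for a survey of the problem.

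The insight of~\cite{AD}, on which we also rely, is that the growth is limited by two monotone quantities, the $L^\infty$-norm and the total variation. Their proof then treats two regimes. Times $t\le\nu$ are handled by an energy estimate and Gronwall's inequality. Times $t>\nu$ are handled by Duhamel's formula and two interpolated smoothing estimates for the heat semigroup. We show that the energy estimate already covers all times, so that the second argument and the splitting can be dropped.

The closest precedent is the one-dimensional work of Biryuk~\cite{Bi} and Boritchev~\cite{Bo} on smooth, strongly convex fluxes. In~\cite[Lemma~5.3]{Bo}, the enstrophy is shown to decrease above a level $C/\nu$, and we borrow this threshold argument. The constant there depends on $\|\p_xu_0\|_{L^\infty}$, although the monotonicity of the total variation would remove that dependence. The real restriction is the dimension. The argument uses the Gagliardo--Nirenberg inequality of Nash type for $\p_xu$, and its analogue in $\R^n$ gives a level of order $\nu^{-n}$. Our observation is that an elementary inequality involving both monotone quantities, Lemma~\ref{lem:interp} below, gives the level $\nu^{-1}$ in every dimension.

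For the Burgers equation, the result is the following explicit form of \cite[Theorem~1.1]{AD}.

\begin{theorem}[Upper bound for the Burgers equation]\label{th:upper}
Let $u_0\in H^1(\T)$ have mean zero, and let $\nu>0$. The solution of~\eqref{eq:burgers} satisfies
\begin{equation}\label{eq:upper}
\E(t)\le\max\Big\{\E_0,\ \frac{\E_0^{3/2}}{6\nu}\Big\}\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

Sharpness also has a short proof, which applies to every datum and every viscosity.

\begin{theorem}[Lower bound for the Burgers equation]\label{th:lower}
Under the assumptions of Theorem~\ref{th:upper},
\begin{equation}\label{eq:lower}
\sup_{t\ge0}\E(t)\ge\frac{\sqrt3}{4\nu}\,\|u_0\|_{L^2}^3 .
\end{equation}
\end{theorem}

If $u_0$ is a multiple of $\sin2\pi x$, the right-hand side equals $\sqrt3\,\E_0^{3/2}/(32\pi^3\nu)$. Taking $\E_0=1$ recovers \cite[Theorem~1.2]{AD}.

The main result concerns the general equation
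\begin{equation}\label{eq:scl}
\begin{cases}
\p_tu+\div f(u)=\nu\Delta u, & t>0,\ x\in M,\\
u(0,x)=u_0(x), & x\in M,
\end{cases}
\end{equation}
where $f:\R\to\R^n$ is locally Lipschitz and $M$ is either $\R^n$ or a torus $(\R/L\Z)^n$ of any period $L>0$. We now write $\E(t):=\|\nabla u(t,\cdot)\|_{L^2}^2$ and $\E_0:=\E(0)$. Vectors and matrices carry the Euclidean norm.

\begin{theorem}[Upper bound in any dimension]\label{th:main}
Let $\nu>0$ and $u_0\in L^\infty(M)$ with $\nabla u_0\in L^1\cap L^2(M)$. Set
\[
A:=\|u_0\|_{L^\infty},\qquad V:=\|\nabla u_0\|_{L^1},\qquad K:=\Lip\big(f|_{[-A,A]}\big).
\]
Then the bounded solution of~\eqref{eq:scl} satisfies
\begin{equation}\label{eq:main}
\E(t)\le\max\Big\{\E_0,\ \frac{2KAV}{\nu}\Big\}\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

When $A,V,\E_0\le1$, this gives
\[
\E(t)\le C_0(1+\nu^{-1}),\qquad C_0:=\max\big\{1,\,2\Lip(f|_{[-1,1]})\big\}.
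\]
This is \cite[Theorem~1.3]{AD}, with a constant that no longer depends on $n$. For comparison, the level $2KAV/\nu$ of the stationary Burgers shock $-U\tanh(Ux/(2\nu))$ on $\R$ is six times its enstrophy $2U^3/(3\nu)$.

\section{Proofs}
\label{sec:proofs}

We start from the same classical facts as~\cite{AD}; see \cite[Chapter~2]{MNRR}. Problem~\eqref{eq:scl} has a unique bounded solution. For every $T>0$,
\begin{equation}\label{eq:reg}
u-u_0\in C([0,T];H^1(M)),\qquad \p_tu,\ \nabla^2u\in L^2((0,T)\times M),
\end{equation}
so $\E$ is locally absolutely continuous and $\E'=-2\int_M\p_tu\,\Delta u\,\d x$ almost everywhere. The maximum principle and the monotonicity of the total variation give
\begin{equation}\label{eq:monotone}
\|u(t,\cdot)\|_{L^\infty}\le A,\qquad\|\nabla u(t,\cdot)\|_{L^1}\le V .
\end{equation}
These facts are usually stated for smoother fluxes and decaying data. For completeness, Remark~\ref{rk:classical} checks \eqref{eq:reg} and \eqref{eq:monotone} under our hypotheses.

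The plan is to compare the production of enstrophy, which is at most linear in $\E$, with its dissipation $\nu\|\Delta u\|_{L^2}^2$. By~\eqref{eq:monotone} and the next lemma, the dissipation is at least cubic in $\E$. The lemma is of Gagliardo--Nirenberg type, and the integration by parts in its proof is the standard one for such inequalities (cf.~\cite{N,C}).

\begin{lemma}[Interpolation]\label{lem:interp}
If $v\in L^\infty(M)$ and $\nabla v\in L^1\cap H^1(M)$, then
\begin{equation}\label{eq:interp}
\|\nabla v\|_{L^2}^3\le2\,\|v\|_{L^\infty}\|\nabla v\|_{L^1}\|\Delta v\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Mollification does not increase the right-hand side, so we may assume that $v$ is smooth with bounded gradient. Then $v|\nabla v|\nabla v\in W^{1,1}(M)$, and we may integrate by parts:
\[
\int_M|\nabla v|^3\,\d x=-\int_Mv\div(|\nabla v|\nabla v)\,\d x
\le\|v\|_{L^\infty}\int_M|\nabla v|\,\big(|\Delta v|+|\nabla^2v|\big)\,\d x .
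\]
Since $\|\nabla^2v\|_{L^2}=\|\Delta v\|_{L^2}$, two applications of the Cauchy--Schwarz inequality give
\[
\|\nabla v\|_{L^2}^4\le\|\nabla v\|_{L^1}\int_M|\nabla v|^3\,\d x
\le2\,\|\nabla v\|_{L^1}\|v\|_{L^\infty}\|\nabla v\|_{L^2}\|\Delta v\|_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We assume $AV>0$, since otherwise $u$ is constant.

\textbf{Step 1.} \emph{Enstrophy balance}. Square both sides of $\p_tu-\nu\Delta u=-f'(u)\cdot\nabla u$ and integrate over $M$. For almost every $t$,
\begin{equation}\label{eq:balance}
\|\p_tu\|_{L^2}^2+\nu\E'+\nu^2\|\Delta u\|_{L^2}^2=\|f'(u)\cdot\nabla u\|_{L^2}^2\le K^2\E .
\end{equation}

\textbf{Step 2.} \emph{The threshold}. By \eqref{eq:monotone} and~\eqref{eq:interp}, $\|\Delta u\|_{L^2}^2\ge\E^3/(2AV)^2$. Hence
\[
\nu\E'\le\E\,\bigg(K^2-\Big(\frac{\nu\E}{2AV}\Big)^2\bigg).
\]
Let $B$ be the right-hand side of~\eqref{eq:main}. Then $\E'\le0$ almost everywhere on $\{\E>B\}$, so $(\E-B)_+$ is nonincreasing. It vanishes at $t=0$, and therefore for all $t\ge0$.
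\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
If $g\in H^1(\T)$ has mean zero, then
\begin{equation}\label{eq:sup}
g(x)=\int_0^1\big(y-\tfrac12\big)\,g'(x+y)\,\d y,\qquad\text{so}\qquad
\|g\|_{L^\infty}^2\le\tfrac1{12}\|g'\|_{L^2}^2 .
\end{equation}
Apply Theorem~\ref{th:main} with $f(u)=u^2/2$, noting that $K=A$, $A^2\le\E_0/12$, and $V\le\E_0^{1/2}$.
\end{proof}

\begin{remark}[The Burgers equation without interpolation]\label{rk:burgers}
For~\eqref{eq:burgers}, whose solution is smooth for $t>0$, even Lemma~\ref{lem:interp} can be omitted. Suppose that $\E(t)>b>\E_0$, and let $s\in(0,t)$ be the last time before $t$ at which $\E(s)=b$. Then $\E'(s)\ge0$, so \eqref{eq:balance} gives $\|\p_tu(s)\|_{L^2}\le Ab^{1/2}$. The function $\p_tu$ solves the same linear equation~\eqref{eq:linear} as $\p_xu$, so its $L^1$-norm is also nonincreasing. By the energy identity,
\[
\nu\E(t)=-\int_\T u(t)\,\p_tu(t)\,\d x\le A\|\p_tu(s)\|_{L^1}\le A^2b^{1/2}.
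\]
Letting $b\downarrow\E_0$ proves~\eqref{eq:upper} with $12$ in place of $6$.
\end{remark}

\begin{remark}[The classical facts for Lipschitz flux]\label{rk:classical}
We recall the standard arguments for \eqref{eq:reg} and~\eqref{eq:monotone}. Redefine $f$ outside $[-A,A]$ to be constant on $(-\infty,-A]$ and on $[A,\infty)$, so that it is globally $K$-Lipschitz. The Sobolev chain rule holds with any Borel representative of $f'$, and we fix one with $|f'|\le K$ that vanishes outside $[-A,A]$.

\emph{Regularity}. Let $X:=C([0,T];L^2)\cap L^2(0,T;H^1)$. Given $v\in u_0+X$, solve $\p_tz-\nu\Delta z=-\div f(v)$ with $z(0)=u_0$. Both the forcing and $\nabla u_0$ are square integrable, so $z$ satisfies~\eqref{eq:reg} by the $L^2$ theory of the heat equation. For two inputs, the differences obey
\[
\frac{\d}{\d t}\|z_1-z_2\|_{L^2}^2+\nu\|\nabla(z_1-z_2)\|_{L^2}^2\le\frac{K^2}{\nu}\|v_1-v_2\|_{L^2}^2 .
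\]
Thus $v\mapsto z$ is a contraction of $u_0+X$ for some $T>0$ depending only on $K$ and $\nu$. Iteration gives a global solution $u$ satisfying~\eqref{eq:reg}.

\emph{Maximum principle}. Test the equation with $(\pm u-A)_+$, which lies in $X$ because it is at most $|u-u_0|$. The flux term vanishes, and we obtain $|u|\le A$. In particular, $u$ is the bounded solution for the original flux.

\emph{Total variation}. For a unit vector $e$, the function $w:=e\cdot\nabla u\in X$ solves
\begin{equation}\label{eq:linear}
\p_tw+\div(f'(u)w)=\nu\Delta w .
\end{equation}
Let $\eta(s):=\sqrt{s^2+\varepsilon^2}-\varepsilon$. Testing with $\eta'(w)$ gives
\[
\frac{\d}{\d t}\int_M\eta(w)=\int_M\eta''(w)\big(wf'(u)\cdot\nabla w-\nu|\nabla w|^2\big)
\le\frac{K^2}{4\nu}\int_Mw^2\eta''(w).
\]
Since $s^2\eta''(s)\le2\eta(s)\le2|s|$, Gronwall's inequality and Fatou's lemma show that $w\in L^\infty(0,T;L^1)$. Since also $s^2\eta''(s)\le\varepsilon$, the time integral of the last term tends to zero with $\varepsilon$, by dominated convergence. Hence $\|e\cdot\nabla u(t)\|_{L^1}\le\|e\cdot\nabla u_0\|_{L^1}$. Averaging over the unit sphere gives $\|\nabla u(t)\|_{L^1}\le V$.
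\end{remark}

It remains to prove the lower bound. As in~\cite{Bi,Bo}, we compare the energy identity with a decay estimate that is uniform in $\nu$. Here the decay comes from the minimum principle for a primitive of $u$.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We may assume $u_0\not\equiv0$, so that $\E_*:=\sup_{t\ge0}\E(t)$ is positive. It is finite by Theorem~\ref{th:upper}. Let $\varphi_0$ be the periodic primitive of $u_0$ with mean zero, and set
\[
\varphi(t,x):=\varphi_0(x)+\int_0^t\big(\nu\,\p_xu-\tfrac12u^2\big)(s,x)\,\d s .
\]
This function is continuous for $t\ge0$ and smooth for $t>0$. It satisfies $\p_x\varphi=u$, and hence $\p_t\varphi+\frac12u\,\p_x\varphi=\nu\,\p_x^2\varphi$. By the minimum principle and~\eqref{eq:sup},
\[
\int_0^t\|u(s)\|_{L^2}^2\,\d s=-2\int_\T\varphi(t,x)\,\d x\le2\|\varphi_0\|_{L^\infty}\le\frac{\|u_0\|_{L^2}}{\sqrt3}.
\]
On the other hand, the energy identity gives $\|u(s)\|_{L^2}^2\ge\|u_0\|_{L^2}^2-2\nu\E_*s$. Integrating up to $t=\|u_0\|_{L^2}^2/(2\nu\E_*)$, we find
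\[
\frac{\|u_0\|_{L^2}^4}{4\nu\E_*}\le\frac{\|u_0\|_{L^2}}{\sqrt3},
\]
which is~\eqref{eq:lower}.
\end{proof}

\end{document}
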